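\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Cyl}{\mathsf{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Singular Ricci flows via worldlines]{Uniqueness and stability of singular Ricci flows via worldlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Haslhofer's uniqueness and stability theorems for singular Ricci flows in higher dimensions. It does not use the comparison construction of Bamler and Kleiner. We take the map that matches the worldlines of the two flows, measure its local $L^1$-distance from almost isometries, and bound this distance by a blowup argument.
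\end{abstract}

\maketitle

\section{Introduction}

Bamler-Kleiner \cite{BK} proved that a 3-dimensional Ricci flow through singularities is determined by its initial condition and depends continuously on it, as Perelman \cite{Per} had predicted. Haslhofer \cite{Has} extended these results to higher dimensions by showing that their proof can be repeated once its 3-dimensional inputs are replaced. That proof is long. It builds a comparison domain and a harmonic map heat flow by a simultaneous induction, in which necks are cut, caps are inserted using a Bryant extension principle, and thirteen a priori assumptions are carried along.\\

The purpose of this note is to give a direct proof, which quotes no result from \cite{BK} or \cite{Has}. The setting is that of \cite{Has}. Let $n\geq 4$. A \emph{Ricci flow spacetime} \cite{KL} is an $(n+1)$-manifold $\M$ together with a submersion $\ft:\M\to[0,\infty)$ with $\partial\M=\ft^{-1}(0)$, a vector field $\partial_\ft$ with $\partial_\ft\ft=1$, and a metric $g$ on the time-slices $\M_t$ with $\Lie_{\partial_\ft}g=-2\Rc$. The integral curves of $\partial_\ft$ are called \emph{worldlines}. The spacetime is \emph{complete} if spatial curves of finite length, and worldlines on finite time intervals, have endpoints whenever the curvature is bounded along them.

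A \emph{$\kappa$-solution} is a nonflat complete ancient flow, with curvature bounded on compact time intervals, that is weakly PIC2, uniformly PIC and $\kappa$-noncollapsed at all scales. A point $x\in\M$ is \emph{$\eps$-canonical} if its pointed time-slice is, after rescaling, $\eps$-close to a time-slice of a $\kappa$-solution with $|\Rm|=1$ at the base point. Here $\kappa$ may depend on $x$. As curvature scale we use $\rho=\min\{1,|\Rm|^{-1/2}\}$. A \emph{singular Ricci flow} is a complete Ricci flow spacetime with $\M_0$ compact in which, for each $\eps>0$, all points with $\ft\leq\eps^{-1}$ and sufficiently small $\rho$ are $\eps$-canonical.

\begin{theorem}[uniqueness]\label{thm_uniq}
Let $\M,\M'$ be singular Ricci flows and let $\phi_0:\M_0\to\M_0'$ be an isometry. Then exactly one diffeomorphism $\phi:\M\to\M'$ extends $\phi_0$ and satisfies $\phi^\ast\ft'=\ft$, $\phi^\ast\partial_\ft'=\partial_\ft$ and $\phi^\ast g'=g$.
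\end{theorem}

As explained in \cite{Has}, combining this with the existence theory from \cite{Ham_pic,CZ_pic,KL} shows that a compact 4-manifold with positive isotropic curvature is the initial condition of exactly one singular Ricci flow.\\

An \emph{$\eps$-isometry} from $\M$ to $\M'$ is a time-preserving diffeomorphism $\phi$ between open subsets such that, for $\ft<\eps^{-1}$, both subsets contain all points with $\rho\geq\eps$, and $\phi^\ast g'-g$ and $\phi^\ast\partial_\ft'-\partial_\ft$ have spacetime $C^{\lfloor 1/\eps\rfloor}$-norm less than $\eps$.

\begin{theorem}[stability]\label{thm_stab}
Given a singular Ricci flow $\M$ and $\eps>0$, there is a $\delta>0$ such that, for every singular Ricci flow $\M'$, every diffeomorphism $\phi_0:\M_0\to\M_0'$ with $\|\phi_0^\ast g_0'-g_0\|_{C^{\lfloor 1/\delta\rfloor}}<\delta$ extends to an $\eps$-isometry.
\end{theorem}

The idea of the proof is that there is only one candidate for $\phi$: follow a worldline back to time zero, apply $\phi_0$, and follow the corresponding worldline of $\M'$ forward. The resulting map $\Phi$ is only partially defined. It also carries errors from regions of very high curvature into regions of moderate curvature, which rules out a pointwise estimate. However, worldlines that spend a long time at high curvature end up occupying very little volume, because $\partial_t\, d\vol=-R\, d\vol$. We therefore measure the distance of $\Phi$ from almost isometries in $L^1$. This gives a function $\omega$ with values in $[0,1]$, which makes sense whether or not the two flows are close. Blowing up at an almost maximum of $e^{-H\ft}\rho^E\omega$ then yields the required bound. There is no induction on time, no domain with boundary to maintain, and no cap insertion.\\

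Several ingredients come from earlier work. The weight $e^{-H\ft}\rho^E$, and its treatment by a blowup and a Liouville theorem, are those of the semi-local maximum principle in \cite{BK}. It was also understood there that a rigidity property of the Bryant soliton is needed. For us a soft qualitative version suffices; see Bamler-Lai \cite{BL} for much finer results on Bryant ends. As in \cite{Has}, we use the classification of $\kappa$-solutions \cite{BN,BDNS} and the Anderson-Chow estimate \cite{AC} in the form due to Chen-Wu \cite{CW}. The vector heat equation is used as in Brendle \cite{B_ancient}. That almost all worldlines reach time zero was proved in dimension three, in a much stronger form, by Kleiner-Lott \cite{KL}. Here it is a byproduct.\\

Finally, Theorem \ref{thm_stab} assumes no lower bound for the scale below which $\M'$ has canonical neighborhoods. This point, which is not discussed in \cite{Has}, requires a separate pinching argument (Proposition \ref{prop_improve}). That argument plays no role in the proof of uniqueness.

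\section{The proofs}

\subsection{Preliminaries}
Let $(N,g_t)_{t\leq0}$ be a $\kappa$-solution. By \cite{BN,BDNS} its universal cover is, up to scaling and time translation, the shrinking sphere, the shrinking cylinder $\mathbb{R}\times S^{n-1}$, the Bryant soliton, or Perelman's oval. In particular, $N$ is locally rotationally symmetric, has $\Rm\geq0$, and is uniformly PIC with a dimensional constant. For fixed $\kappa$, the pointed $\kappa$-solutions with $|\Rm|=1$ at the base point form a compact set, see \cite{CZ_pic,B_pic} and \cite[Section 2]{BDNS}. The Harnack inequality \cite{Ham_harnack} gives $\partial_tR\geq0$. Hence the curvature is bounded on $N\times(-\infty,0]$, and distances decrease at a bounded rate \cite[Lemma 8.3]{Per}.

After a fixed parabolic rescaling we may assume, for all singular Ricci flows that we consider, that the classical flow from $\M_0$ exists on $[0,4]$ with $|\Rm|\leq1$. By completeness it is a subset $\M_0\times[0,4]\subset\M$. Throughout, $T\geq3$, and $\eps_0>0$ is a small dimensional constant.

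\begin{lemma}[bounded geometry]\label{lem_geom}
Suppose all points of $\M$ with $\rho<r_0$ and $\ft\leq T$ are $\eps_0$-canonical. Then there are $\theta\in(0,10^{-3})$ and $C_k<\infty$, depending only on $r_0$, $T$ and bounds for the geometry of $\M_0$, such that the following holds whenever $\ft(x)\leq T$, with $r=r(x):=\theta\rho(x)$.

The ball $B(x,100r)$ is a relatively compact normal ball, whose worldlines exist for all $t\in[0,T]$ with $|t-\ft(x)|\leq(100r)^2$. On this product region $|\rho/\rho(x)-1|\leq\frac1{100}$. In normal coordinates rescaled by $r$, the metric is $\frac1{100}$-close to the Euclidean one, with $k$-th derivatives bounded by $C_k$.
\end{lemma}

\begin{proof}
Where $\rho<r_0$, the models give $|\nabla\rho|+|\partial_\ft\rho^2|\leq C$. Together with completeness and Shi's estimates, this bounds the curvature and its derivatives on a parabolic neighborhood of radius $c\rho(x)$. By \cite{CGT} it remains to bound $\nu(x)=\rho(x)^{-n}\vol B(x,c\rho(x))$ from below.

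The Bryant soliton has no free quotients, and those of the oval have order at most two. So if $\rho<r_0$ and $\nu$ is below a suitable constant $\nu_0$, then the model is a quotient of the sphere or the cylinder. In this case $\partial_\ft\rho<0$, and $\nu$ is comparable to $1/m$, where $m$ is the order of the fundamental group of the component or of the cross-section, respectively.

Now follow the worldline of $x$ backwards as long as $\nu<\nu_0$. While $\rho<r_0$, the scale increases and the locally constant integer $m$ does not change, so $\nu$ changes by a bounded factor. From then on $\rho\geq r_0$, so $\nu$ changes by a bounded factor on each time interval of length $(cr_0)^2$. We stop only when $\nu=\nu_0$ or $\ft=0$. This gives the lower bound.
\end{proof}

We write $B(x)=B(x,r(x))$ and $P(x)=B(x)\times[\ft(x)-r(x)^2,\ft(x)]$, where the product structure is given by worldlines. Replacing $r(x)$ by $ar(x)$ defines $aB(x)$ and $aP(x)$.

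Call a family of singular Ricci flows \emph{uniform on $[0,T]$} if it has the following two properties.
\begin{itemize}
\item The conclusion of Lemma \ref{lem_geom} holds with common constants.
\item For any points $x_i$ in its members with $\ft(x_i)\leq T$ and $\rho(x_i)\to0$, the flows based at $x_i$ and rescaled by $\rho(x_i)^{-1}$ subconverge smoothly on $(-\infty,0]$ to a $\kappa$-solution.
\end{itemize}
Every finite family is uniform. Indeed, Lemma \ref{lem_geom} bounds the order of the quotients among the models, so by compactness the time-slices through $x_i$ subconverge to the final slice of a $\kappa$-solution $N$. By Lemma \ref{lem_geom} the flows subconverge on a backward time interval whose length depends only on $\sup_NR$. The limit is $N$ by backward uniqueness for complete flows of bounded curvature \cite{Kot}, and we can iterate.

\subsection{A Liouville theorem}
Decaying solutions of the linearized flow on a $\kappa$-solution are pure gauge, with a decaying gauge field.

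\begin{prop}[Liouville theorem]\label{prop_liou}
Let $h$ be a symmetric 2-tensor and $Y$ a vector field on a $\kappa$-solution, both smooth and time-dependent, such that
\begin{equation}\label{eq_lin}
\partial_th=-2D\Rc_g(h)+\Lie_Yg,\qquad |h|\leq CR^{3/2},\qquad|\nabla h|+|Y|\leq CR^2.
\end{equation}
Then $h=-\Lie_Wg$ and $Y=-\partial_tW$ for a smooth vector field $W$ with $|W|\leq C'R$.
\end{prop}

\begin{proof}
Set $\beta(h)=\mathrm{div}\,h-\frac12\nabla\mathrm{tr}\,h$. Recall that $-2D\Rc_g(h)=\Delta_Lh-\Lie_{\beta(h)}g$ and $\beta(\Lie_Wg)=\Delta W+\Rc(W)$. On $[-j,0]$ take the bounded solution of
\[
\partial_tW=\Delta W+\Rc(W)+\beta(h)-Y,\qquad W(-j)=0.
\]
We have $(\partial_t-\Delta)|W|\leq CR^2$, while $(\partial_t-\Delta)R\geq\frac2nR^2$. Hence $|W|\leq CR$, independently of $j$. Interior estimates at scale $R^{-1/2}$ give $|\nabla W|\leq CR^{3/2}$, and we pass to a limit as $j\to\infty$. Then $k=h+\Lie_Wg$ satisfies
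\[
Y+\partial_tW=\beta(k),\qquad\partial_tk=\Delta_Lk,\qquad|k|\leq CR^{3/2}.
\]
It remains to show that $k=0$, for which we follow \cite{AC,CW} and \cite[Section 9]{BK}.

Let $a,b\geq0$ be the radial and spherical sectional curvatures, and put $c=(n-2)b$. The eigenvalues of $k\mapsto R_{ipjq}k_{pq}$ are $-a$, $-b$ and the two roots of $\Lambda(\Lambda-c)=(n-1)a^2$. The number $q=|\Rc|^2/R$ satisfies $q-c=n(n-1)a^2/R$ and $q\geq R/n$. So $q(q-c)\geq(n-1)a^2$, and all eigenvalues are at most $q$. Therefore $(\partial_t-\Delta)|k|\leq2q|k|$. Since $(\partial_t-\Delta)R=2qR$, the function $u=|k|/R$ satisfies
\[
\partial_tu\leq\Delta u+2\nabla\log R\cdot\nabla u,\qquad u\leq CR^{1/2}.
\]
Suppose $\sup u>0$. Along a maximizing sequence $R$ is bounded above and below, so we can pass to a pointed limit of the flow and of $k$ on which the supremum is attained. By the strong maximum principle $u$ is constant at all earlier times. Then $R$ has a positive lower bound on an entire ancient flow of bounded curvature, which contradicts $(\partial_t-\Delta)R\geq\frac2nR^2$.
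\end{proof}

\subsection{The defect}
Fix a family that is uniform on $[0,T]$. From now on constants may depend on this family, and all points have $\ft\leq T$. Let $\M,\M'$ be members and let $\phi_0:\M_0\to\M_0'$ be any diffeomorphism. If the worldline of $y\in\M_t$ reaches a point $y_0\in\M_0$, and the worldline of $\phi_0(y_0)$ survives until time $t$, let $\Phi(y)\in\M_t'$ be its endpoint. The \emph{worldline map} $\Phi$ is a diffeomorphism between open sets, and $\Phi^{-1}$ is the worldline map of $\phi_0^{-1}$.

For a time-preserving local diffeomorphism $\psi$ from part of $\M$ to $\M'$, put
\[
h_\psi=\psi^\ast g'-g,\qquad Y_\psi=\partial_\ft-\psi^\ast\partial_\ft',\qquad D_\psi(y)=\min\{r(y),d(\psi(y),\Phi(y))\},
\]
with $D_\psi(y)=r(y)$ where $\Phi$ is undefined. The metric $\tilde g=\psi^\ast g'$ satisfies
\begin{equation}\label{eq_nonlin}
\partial_t\tilde g=-2\Rc(\tilde g)+\Lie_{Y_\psi}\tilde g.
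\end{equation}
We call $\psi$ \emph{static} if $Y_\psi=0$. After rescaling so that $r(x)=1$, we set
\[
\|\psi\|_{k,x}=\|h_\psi\|_{C^k(P(x))}+\|Y_\psi\|_{C^k(P(x))}+\int_{B(x)}D_\psi\,d\vol,
\]
using spacetime norms. For $x\notin\M_0\times[0,1)$ we define the \emph{defect}
\[
\omega(x)=\min\big\{1,\ \inf\{\|\psi\|_{2,x}\ :\ \psi:P(x)\to\M'\text{ static}\}\big\}.
\]

We record three elementary facts, in units where $r(x)=1$. They concern maps for which $h_\psi$ is small in $C^2$. Such maps almost preserve $\rho$, so Lemma \ref{lem_geom} applies at the same scale on both sides.

First, if $\psi$ is static, then $D_\psi$ changes at most by a bounded factor along the worldlines in $2P(x)$.

Second, suppose $h_\psi$ and $Y_\psi$ are $O(\eps)$ in every $C^k$ near a compact product domain, with $\eps$ small. Integrating $Y_\psi$, we see that the static map that agrees with $\psi$ at a chosen time differs from $\psi$ by $O(\eps)$ in every $C^k$. We say that it is obtained by \emph{freezing} $\psi$.

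Third, let $\psi_1,\psi_2$ be defined on a ball $B$ of radius between $\frac14$ and $2$ in one time-slice, with $h_{\psi_j}$ bounded in $C^k$ and $\int_BD_{\psi_j}$ small. Then their images lie in a common normal chart, and in coordinates
\begin{equation}\label{eq_overlap}
\|\psi_1-\psi_2\|_{C^{k+1}(B)}\leq C_k\sum_{j=1}^2\Big(\|h_{\psi_j}\|_{C^k(B)}+\int_BD_{\psi_j}\Big).
\end{equation}
To see this, note that the transformation law for Christoffel symbols reads
\[
\partial^2\psi_j=\Gamma(g+h_{\psi_j})\,\partial\psi_j-(\Gamma'\circ\psi_j)(\partial\psi_j,\partial\psi_j).
\]
It bounds $\psi_j$ in $C^{k+1}$. Subtracting, $v=\psi_1-\psi_2$ satisfies $\|v\|_{C^{k+1}}\leq C\|v\|_{C^k}+C\sum\|h_{\psi_j}\|_{C^k}$. Now interpolate $C^k$ between $C^{k+1}$ and $L^1$, and use $|v|\leq C(D_{\psi_1}+D_{\psi_2})$.\\

We fix the exponent $E=2n+3$.

\begin{lemma}[patching]\label{lem_patch}
There are $\eps_1>0$ and $C_k<\infty$ with the following property. Let $w=a\rho^{-E}$ for some $a>0$, and suppose $\omega<w\leq\eps_1$ on a set $\Omega\subset\{\ft\leq t_0\}$. Let $\Omega^\circ$ be the set of $x\in\Omega$ such that
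\[
\big(10B(x)\times[\ft(x)-100r(x)^2,\ft(x)+100r(x)^2]\big)\cap\{\ft\leq t_0\}\subset\Omega.
\]
Then there is a smooth time-preserving map $\psi$ on $\bigcup_{x\in\Omega^\circ}P(x)$ with $\|\psi\|_{k,x}\leq C_kw(x)$ for all $k$ and all $x\in\Omega^\circ$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, rescale so that $r(x)=1$, and write $w=w(x)$. Choose a static $\psi_0$ with $\|\psi_0\|_{2,x}<w$. We first improve its regularity by DeTurck's trick \cite{DT}. On $\frac9{10}P(x)$ solve the harmonic map heat flow $\partial_t\chi=\Delta_{\psi_0^\ast g',g}\chi$, with $\chi=\mathrm{id}$ on the parabolic boundary. This is a semilinear system that the identity solves up to an error $O(w)$. So for small $\eps_1$ the linear $W^{2,1}_p$-estimate and the contraction principle give a solution with $|\chi-\mathrm{id}|+|\partial(\chi-\mathrm{id})|\leq Cw$.

Put $\psi_x=\psi_0\circ\chi^{-1}$. Then $\psi_x^\ast g'$ solves the Ricci-DeTurck equation with background $g$, we have $|h_{\psi_x}|\leq Cw$, and $Y_{\psi_x}$ is, up to sign, the DeTurck vector field. By the interior estimates for this strictly parabolic equation, $h_{\psi_x}$ and $Y_{\psi_x}$ are $O(w)$ in every $C^k$ on $\frac34P(x)$. Also, $D_{\psi_x}$ is $O(w)$ in $L^1$ on each time-slice of $\frac34P(x)$.

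Now cover $\bigcup_{x\in\Omega^\circ}P(x)$ with bounded multiplicity by the interiors, relative to $\{\ft\leq t_0\}$, of boxes $\frac14P(x_\alpha)$ with $x_\alpha\in\Omega$. Take a subordinate partition of unity with scale-invariant derivative bounds. On overlaps, the maps $\psi_{x_\alpha}$ differ by $O(w)$ in every $C^k$. For spatial derivatives this is \eqref{eq_overlap}, and time derivatives are controlled by $Y_{\psi_{x_\alpha}}$. Let $\psi(y)$ be the center of mass of the points $\psi_{x_\alpha}(y)$, weighted by the partition of unity. Locally $\psi$ differs from each of these maps by $O(w)$ in every $C^k$, which proves the lemma.
\end{proof}

\subsection{The main estimate}
Consider pairs $\M_i,\M_i'$ from our family, with worldline maps $\Phi_i$ and defects $\omega_i$, and points $x_i\in\M_i$ with $\rho(x_i)\to0$. Rescale both flows, and with them $\rho$, $r$ and $D$, so that $\rho(x_i)=1$. Shift time so that $\ft(x_i)=0$, and suppose that $(\M_i,x_i)$ converges to a $\kappa$-solution $(N,x)$. We identify compact subsets of $N\times(-\infty,0]$ with subsets of $\M_i$. Call the sequence \emph{bad} if $\eta_i:=\omega_i(x_i)>0$ and there is an $A<\infty$ such that on each compact set, for large $i$,
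\begin{equation}\label{eq_bad}
\omega_i<A\eta_i\rho^{-E}.
\end{equation}

\begin{prop}[blowup]\label{prop_bad}
There are no bad sequences.
\end{prop}

\begin{proof}
Take a bad sequence. We pass to subsequences freely. Let $\psi_i$ be the maps from Lemma \ref{lem_patch} for $w=A\eta_i\rho^{-E}$, applied on larger and larger compact parts of the region where $w\leq\eps_1$.

We begin with three estimates, which say that the distant past is forgotten in $L^1$. Let $K\subset N$ be compact and let $L\geq1$. The constants below do not depend on $L$, and $i$ is large depending on $K$ and $L$. Since $\partial_tR\geq0$, we have
\[
d\vol_0\leq e^{-LR(\cdot,-L)}\,d\vol_{-L}.
\]
The balls $B(y,-L)$ with $y\in K$ lie in a $g_{-L}$-ball of radius $CL$, whose volume is at most $CL^n$. So for each $\sigma>0$ the set $K\cap\{R(\cdot,-L)\geq\sigma\}$ has $g_0$-volume at most $CL^ne^{-\sigma L}$. This gives
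\begin{equation}\label{eq_R}
\lim_{L\to\infty}\int_KR(\cdot,-L)\,d\vol_0=0.
\end{equation}

Next, suppose $K\times\{-L\}$ lies in the region $\Omega^\circ$ for $\psi_i$. Cover it by balls $B(y_\alpha,-L)$ whose fifths are disjoint, and let $\rho_\alpha$ be their curvature scales. Then $\sum\rho_\alpha^n\leq CL^n$, and hence
\begin{equation}\label{eq_D}
\int_KD_{\psi_i}(\cdot,-L)\,d\vol_0\leq C\eta_i\sum_\alpha\rho_\alpha^{n+1-E}e^{-cL/\rho_\alpha^2}\leq C\eta_iL^{n+\frac{1-E}2}=\frac{C\eta_i}L.
\end{equation}

Finally, let $J_i$ be static maps into $\M_i'$ with $h_{J_i}\to0$ on compact subsets of $N\times[-L,0]$. Let $\hat\psi_i$ be static maps that send $K\times[-L,0]$ into the $J_i$-image of a fixed compact set, for instance $\hat\psi_i=J_i$. Then
\begin{equation}\label{eq_transport}
D_{\hat\psi_i}(y,0)\leq CD_{\hat\psi_i}(y,-L)\qquad\text{for }y\in K.
\end{equation}
Indeed, if $D_{\hat\psi_i}(y,-L)<r(y,-L)$, then a shortest geodesic from $\hat\psi_i(y,-L)$ to $\Phi_i(y,-L)$ lifts through $J_i$ to a fixed compact subset of $N$. So it survives until time $0$, and its length at most doubles because $\Rc\geq0$ on $N$. Otherwise we use $r(y,0)\leq Cr(y,-L)$.\\

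\emph{Case 1: $\eta_i\to0$.} Since $\rho$ is bounded below on $N$, the domains of the $\psi_i$ exhaust $N\times(-\infty,0]$. The quotients $h_{\psi_i}/\eta_i$ and $Y_{\psi_i}/\eta_i$ converge smoothly. By \eqref{eq_nonlin} and $E\geq3$, their limits $h,Y$ satisfy \eqref{eq_lin}. Let $W$ be the vector field from Proposition \ref{prop_liou}. The maps $\psi_i\circ\exp(\eta_iW)$ have $h$ and $Y$ of size $o(\eta_i)$, since the first order terms are $h+\Lie_Wg=0$ and $Y+\partial_tW=0$. Freezing them gives static maps $\hat\psi_i$ such that, on compact sets,
\[
\|h_{\hat\psi_i}\|_{C^2}=o(\eta_i),\qquad d(\hat\psi_i,\psi_i)\leq C\eta_iR+o(\eta_i).
\]
Let $K$ be the closure of $2B(x)$. By \eqref{eq_transport} and \eqref{eq_D},
\[
\limsup_{i\to\infty}\frac1{\eta_i}\int_KD_{\hat\psi_i}(\cdot,0)\,d\vol_0\leq\frac CL+C\int_KR(\cdot,-L)\,d\vol_0.
\]
By \eqref{eq_R} the right side tends to $0$ as $L\to\infty$. Thus $\eta_i\leq\|\hat\psi_i\|_{2,x_i}=o(\eta_i)$, a contradiction.\\

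\emph{Case 2: $\eta_i\geq c>0$ and $N$ is a Bryant soliton.} Let $s_t$ be the $g_t$-distance from the tip, and let $\lambda^2$ be the scalar curvature at the tip. Recall that $N$ is asymptotically cylindrical with $R\to0$ at infinity. Its worldlines move towards the tip with speed $\sqrt{\lambda^2-R}$. Since $\partial_t(1/R)=-\frac2{n-1}$ on the cylinder, it follows that
\begin{equation}\label{eq_bry}
\frac{d}{ds}\frac1R\to\frac2{(n-1)\lambda}\qquad\text{as }s\to\infty.
\end{equation}

The maps $\psi_i$ are defined on an exhaustion of $\{s_t\geq\Lambda\}$, for some large $\Lambda$. Base $\M_i'$ at the image of a point of this region at time $0$. By uniformity $\M_i'$ converges to a $\kappa$-solution $N'$, and $\psi_i$ converges to a map $\psi:\{s_t\geq\Lambda\}\to N'$ with $|\nabla^kh_\psi|\leq C_k\rho^{-E-k}$. Hence $1/(R'\circ\psi)-1/R$ and its gradient tend to zero as $s_t\to\infty$. In particular $\inf R'(\cdot,0)=0$, so $N'$ is a Bryant soliton. By \eqref{eq_bry} it has the same $\lambda$, and we identify $N'$ with $N$. Again by \eqref{eq_bry},
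\begin{equation}\label{eq_rad}
s_t\circ\psi_t-s_t\to0\qquad\text{as }s_t\to\infty.
\end{equation}

Fix a compact annulus $K=\{\sigma\leq s_0\leq\sigma^{-1}\}$ and let $t\to-\infty$. Then $s_t\to\infty$ on $K$. Since $g_0\leq g_t$, we see from \eqref{eq_rad} that $s_0\circ\psi_t\to s_0$ uniformly on $K$. The radial $g_t$-width of $K$ stays bounded, because worldlines cross $K$ in bounded time and have speed at most $\lambda$. Now rescale $g_t$ by the radius of the orbit spheres in $K$, which tends to infinity. The domain and the target converge to the round cylinder, while $K$ and $\psi_t(K)$ collapse to its central sphere. Along a sequence $t=-L_j\to-\infty$, the maps $\psi_t$ converge to a local isometry of the cylinder, which is necessarily an isometry. Let $I\in\mathrm{O}(n)$ be its spherical part, viewed as a rotation of $N$. We have shown that
\[
\sup_{y\in K}d_{g_0}(\psi_{-L_j}(y),I(y))\to0.
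\]

Let $J_i$ be the static maps realizing the convergence $\M_i'\to N$, so that $h_{J_i\circ I}\to0$. Apply \eqref{eq_transport} to the static extension of $\psi_i(\cdot,-L_j)$, and then use \eqref{eq_D} and the triangle inequality. This gives
\[
\limsup_{i\to\infty}\int_KD_{J_i\circ I}(\cdot,0)\,d\vol_0\leq\frac C{L_j}+C\sup_Kd_{g_0}(\psi_{-L_j},I),
\]
and the right side tends to $0$ as $j\to\infty$. Therefore $\limsup\eta_i\leq C\vol_0(B(x)\setminus K)$, with $C$ independent of $K$. Letting $\sigma\to0$ gives a contradiction.\\

\emph{Case 3: $\eta_i\geq c>0$ and $N$ is arbitrary.} Set
\[
b(L)=\sup_{\mathcal K}\ \limsup_{i\to\infty}\ \sup_{\mathcal K}\rho^E\omega_i\ \leq A,
\]
where $\mathcal K$ ranges over the compact subsets of $N\times(-\infty,-L]$.

Suppose $b(L)=0$ for some $L$. Then Lemma \ref{lem_patch} gives maps on an exhaustion of $N\times\{-L\}$ with $h\to0$ smoothly and $D\to0$ in $L^1$, on compact sets. Extend them to static maps $J_i$. By Lemma \ref{lem_geom} this is possible for a time that depends only on $\sup_NR$, and $J_i^\ast g_i'$ converges to a complete flow of bounded curvature. By uniqueness of such flows \cite{CZ_uniq} the limit is $g$. After finitely many such steps, $h_{J_i}\to0$ up to time $0$. Then \eqref{eq_transport} gives $\eta_i\to0$, a contradiction.

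So $b(j)>0$ for all $j\in\mathbb N$. Choose $i_j$ very large and $y_j\in N\times(-\infty,-j]$ such that $\rho^E\omega_{i_j}>b(j)/2$ at $y_j$. We can arrange that on the backward parabolic neighborhood of $y_j$ of radius $j\rho(y_j)$, we have $\rho^E\omega_{i_j}<2b(j)$ and $\M_{i_j}$ is $\frac1j$-close to $N$. Then a subsequence of $(\M_{i_j},y_j)$ is again bad. By Case 1 the numbers $\omega_{i_j}(y_j)$ stay away from zero, so $\rho(y_j)$ is bounded. The new limit is therefore a limit of $N$ along times tending to $-\infty$, with bounded scaling factors, so it extends to an eternal flow of bounded curvature. By the classification it is a Bryant soliton, contradicting Case 2.
\end{proof}

\begin{theorem}[main estimate]\label{thm_main}
For every family that is uniform on $[0,T]$ there is an $H<\infty$ such that, for any two members and any $\phi_0$,
\[
\omega\leq2e^{H\ft}\rho^{-E}\sup_{\M_0\times[1,2]}\omega\qquad\text{for }\ft\leq T.
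\]
\end{theorem}

\begin{proof}
Suppose this fails for $H=i$ and some pair $\M_i,\M_i'$, for every $i$. The supremum of $e^{-i\ft}\rho^E\omega_i$ is positive and at most $1$. Choose a point $x_i$ where more than half of it is attained, and put $\eta_i=\omega_i(x_i)$. Then $x_i\notin\M_{i,0}\times[0,2]$, and
\begin{equation}\label{eq_pick}
\omega_i(y)<2\eta_i\,e^{-i(\ft(x_i)-\ft(y))}\big(\rho(x_i)/\rho(y)\big)^E.
\end{equation}
By Proposition \ref{prop_bad}, $\rho(x_i)$ is bounded below.

Rescale and shift so that $r(x_i)=1$ and $\ft(x_i)=0$, and fix a small $\tau>0$. By \eqref{eq_pick} we have $\omega_i\leq C\eta_i$ on $50P(x_i)$, and $\omega_i=o(\eta_i)$ on $50P(x_i)\cap\{\ft\leq-\tau\}$. Apply Lemma \ref{lem_patch} with $t_0=-\tau$, freeze, and extend along worldlines. This gives static maps $\hat\psi_i$ on $2P(x_i)$ such that $h_{\hat\psi_i}=o(\eta_i)$ in every $C^k$ for $\ft\leq-\tau$, and $D_{\hat\psi_i}=o(\eta_i)$ in $L^1$ on every time-slice.

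We claim that $\|h_{\hat\psi_i}\|_{C^3(P(x_i))}\leq C\eta_i$ along a subsequence, with $C$ independent of $\tau$. If $\eta_i\geq c$, this follows from Lemma \ref{lem_geom}. If $\eta_i\to0$, then Lemma \ref{lem_patch} with $t_0=0$ and freezing give static maps on $2P(x_i)$ with $h$ and $\int D$ of size $O(\eta_i)$. By \eqref{eq_overlap} at time $-\tau$, they differ from $\hat\psi_i$ by $O(\eta_i)$ in every $C^k$, which proves the claim.

Integrating from $-\tau$ to $0$, we get $\eta_i\leq\|\hat\psi_i\|_{2,x_i}\leq C\tau\eta_i+o(\eta_i)$. For small $\tau$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_uniq}]
Fix $T$. The family $\{\M,\M'\}$ is uniform. By classical uniqueness $\Phi$ is an isometry on $\M_0\times[0,4]$. So Theorem \ref{thm_main} (main estimate) gives $\omega\equiv0$. In particular, $\Phi$ is defined almost everywhere in every time-slice.

Lemma \ref{lem_patch} with $a\to0$ gives maps, on an exhaustion of $\{\ft\leq T\}\setminus(\M_0\times[0,2))$, for which $h,Y\to0$ smoothly and which converge to $\Phi$ locally in measure on every time-slice. By Lemma \ref{lem_geom} and the Arzel\`a-Ascoli theorem they subconverge smoothly. Since $T$ is arbitrary, $\Phi$ thus extends to a smooth static map $\phi:\M\to\M'$ with $\phi^\ast g'=g$.

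In the same way $\Phi^{-1}$ extends to $\M'$. The two extensions are inverse to each other on dense sets, and hence everywhere. Finally, any map as in the theorem preserves worldlines, so it agrees with $\Phi$ on a dense set.
\end{proof}

Taking $\M'=\M$ and $\phi_0=\mathrm{id}$, we see that the open set $\mathcal G\subset\M$ of points whose worldlines reach time zero has full measure in every time-slice. Since $R$ is bounded below for $\ft\leq T$, the volumes of these time-slices are bounded. By Lemma \ref{lem_geom}, it follows that
\begin{equation}\label{eq_proper}
\{\rho\geq s,\ \ft\leq T\}\subset\M\quad\text{is compact for every }s>0.
\end{equation}

\subsection{Stability}
Let $\M$ and $\M_i$ be singular Ricci flows, and let $\phi_{0,i}:\M_0\to\M_{i,0}$ be diffeomorphisms with $\phi_{0,i}^\ast g_{i,0}\to g_0$ smoothly. We have to extend $\phi_{0,i}$ to an $\eps$-isometry for large $i$. We first do this assuming uniformity.

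\begin{prop}[stability in uniform families]\label{prop_stab}
Suppose $\{\M,\M_1,\M_2,\dots\}$ is uniform on $[0,T]$, and let $s\in(0,\frac14)$. Then for large $i$ the map $\phi_{0,i}$ extends to a time-preserving embedding $\phi_i:\{\rho>s,\ \ft<T\}\to\M_i$ whose image contains $\{\rho\geq4s,\ \ft<T\}$. Moreover, $h_{\phi_i},Y_{\phi_i}\to0$ uniformly with all derivatives.
\end{prop}

\begin{proof}
By classical continuous dependence, the defects of $\Phi_i$ and $\Phi_i^{-1}$ tend to zero on the initial slabs. Theorem \ref{thm_main} and Lemma \ref{lem_patch} then give maps $\phi_i$ from $\M$ to $\M_i$ and $\phi_i'$ from $\M_i$ to $\M$. On $\{\rho\geq\sigma,\ \ft\leq T\}$, for any $\sigma>0$, they are eventually defined and satisfy $\|\cdot\|_{k,x}\to0$ uniformly. Using \eqref{eq_overlap} to interpolate on the time interval $[2,3]$, we arrange that they equal $\Phi_i$ and $\Phi_i^{-1}$ for $\ft\leq2$.

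By \eqref{eq_proper}, every subsequence of $\phi_i'\circ\phi_i$ subconverges smoothly to a static map that is the identity at time zero. This map is the identity on $\mathcal G$, and hence everywhere. So $\phi_i$ is injective on $\{\rho\geq s\}$ for large $i$.

Suppose that for infinitely many $i$ some $x_i'\in\M_i$ with $\rho(x_i')\geq4s$ and $\ft(x_i')<T$ is not in the image. By \eqref{eq_proper} we may assume $\phi_i'(x_i')\to x$. Choose a small closed ball in $\mathcal G\cap\frac1{10}B(x)$, and let $U_i$ be its translate along worldlines to time $\ft(x_i')$. Since $Y_{\phi_i}\to0$ near the compact set of worldlines from $\M_0$ to $U_i$, we have $d(\phi_i,\Phi_i)\to0$ on $U_i$. On the other hand, $\phi_i'$ is almost isometric and $L^1$-close to $\Phi_i^{-1}$ on $B(x_i')$. So some $y_i\in U_i$ has $\Phi_i(y_i)\in B(x_i')$, and thus $\phi_i(y_i)\in2B(x_i')$. Lifting a geodesic from $\phi_i(y_i)$ to $x_i'$ gives $x_i'\in\phi_i(4B(y_i))$, a contradiction.
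\end{proof}

To verify uniformity we show that canonical neighborhoods improve at small scales. The first step is a local pinching estimate of Hamilton-Ivey type. Global estimates of this kind near the cylinder are due to Hamilton \cite{Ham_pic} and Brendle \cite{B_surgery}.

\begin{prop}[improvement of canonical neighborhoods]\label{prop_improve}
Let $r_0>0$, and let $x_i\in\M_i$ satisfy $\ft(x_i)\leq T$ and $\rho(x_i)\to0$. Suppose all points of $\M_i$ with $\rho<r_0$ and $\ft\leq\ft(x_i)$ are $\eps_0$-canonical. Then the flows based at $x_i$ and rescaled by $\rho(x_i)^{-1}$ subconverge to a $\kappa$-solution.
\end{prop}

\begin{proof}
Consider all sequences $y_i\in\M_i$ with $\ft(y_i)\leq\ft(x_i)$ and $\rho(y_i)\to0$, defined for infinitely many $i$. By Lemma \ref{lem_geom} the rescaled boxes $P(y_i)$ subconverge. We first show that all these local limits have $\Rm\geq0$.\\

\emph{Step 1: Algebra near the cylinder.} Write $D_t\Rm=\Delta\Rm+Q(\Rm)$, where
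\[
Q(S)_{ijkl}=S_{ijpq}S_{klpq}+2S_{ipkq}S_{jplq}-2S_{iplq}S_{jpkq}.
\]
For a unit vector $e$, let $\Cyl_e$ be the curvature tensor of the unit cylinder with axis $e$. With indices $i,j,k,l$ now orthogonal to $e$, a curvature tensor splits orthogonally as $S=K\Cyl_e+S'+U_e$. Here $S'$ consists of the trace parts of $S_{eiej}$ and $S_{eijk}$, so it is determined by $\Rc(e,\cdot)$. The remainder $U_e$ consists of the tracefree parts of $S_{eiej}$ and $S_{eijk}$, and the tracefree Ricci part and the Weyl part of $S_{ijkl}$. By the formula for $Q$, its derivative at $\Cyl_e$ preserves this splitting and acts on the four parts of $U_e$ by $-2$, $0$, $2(n-3)$ and $0$, respectively.

Choose dimensional constants $\eps_0\ll\gamma\ll1$. Let $\mu(S)$ be the lowest eigenvalue of the curvature operator, and put
\[
F(S)=\min_{|e|=1}\big(\Rc(e,e)-\gamma|U_e|\big).
\]
On a $\kappa$-solution the radial and spherical curvatures satisfy $a\geq0$ and $b\geq cR$, the latter by uniform PIC if $n\geq5$. (For every $n\geq4$ it also follows from compactness, since $b>0$ on all four models.) If $\alpha$ is the angle between $e$ and the axis, then $\Rc(e,e)\geq a+cR\sin^2\alpha$ and $|U_e|\leq CR\sin^2\alpha$.

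Every curvature tensor $S$ of a local limit is within $C\eps_0R$ of such a tensor. Suppose $F(S)<0$ or $\mu(S)<0$. Then $a\leq C\eps_0R$, and a minimizing $e$ has $\sin^2\alpha\leq C\eps_0$. Scale so that $K=1$. Then $\lambda:=\Rc(e,e)$ and $u:=|U_e|$ are $O(\eps_0)$, and $R=(n-1)(n-2)+2\lambda$. Put $Z=U_e/u$, or $Z=0$ if $u=0$. The pair $(e,Z)$ minimizes $\Rc(e,e)-\gamma\langle Z,S\rangle$ among all its rotations, and $\langle Z,\Cyl_e\rangle$ changes only to second order when $Z$ is rotated. So the first variation gives $|\Rc(e,f)|\leq C\gamma|S-\Cyl_e|$ for unit vectors $f\perp e$. Hence
\begin{equation}\label{eq_near}
|S-\Cyl_e|\leq C(|\lambda|+u).
\end{equation}

\emph{Step 2: $F\geq0$.} Suppose the infimum $\sigma$ of $F/R$ over all local limits is negative. By a diagonal argument it is attained at the center of one of them. Let $S,e,Z$ be as above at this point, and consider the linear functional
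\[
\ell=\Rc(e,e)-\gamma\langle Z,\cdot\rangle-\sigma R.
\]
If we extend $\ell$ by parallel transport, then $\ell(\Rm)\geq F-\sigma R\geq0$, with equality at the center. Therefore $\ell(Q(S))\leq0$. On the other hand, by Step 1,
\begin{align*}
\Rc_{Q(S)}(e,e)&=2S_{eiej}\Rc_{ij}=2(n-2)\lambda+\tfrac2{n-1}\lambda^2+O(u^2),\\
\langle Z,Q(S)\rangle&\leq2(n-3)u+C(\lambda^2+u^2),\\
-\sigma R_{Q(S)}&=(\gamma u-\lambda)\,2|\Rc|^2/R\geq2(n-2)(\gamma u-\lambda).
\end{align*}
In the last line we used $\gamma u-\lambda>0$ and $(n-1)|\Rc|^2\geq(R-\lambda)^2\geq R(R-2\lambda)$. Combining these,
\[
\ell(Q(S))\geq\big(\tfrac2{n-1}-C\gamma\big)\lambda^2+(2\gamma-Cu)u>0,
\]
a contradiction.\\

\emph{Step 3: $\mu\geq0$.} Otherwise $\mu/R$ attains a negative infimum in the same way, and a unit eigenvector $v$ for $\mu$ at that point satisfies $Q(S)(v,v)\leq2\mu|\Rc|^2/R<0$. By Step 2 we have $\lambda\geq\gamma u\geq0$, so $S=\Cyl_e+O(\lambda)$ by \eqref{eq_near}, with constants now depending on $\gamma$. Hence $v=e\wedge f+O(\lambda)$ for a unit vector $f\perp e$, and $\mu=S_{efef}+O(\lambda^2)$. The formula for $Q$ gives
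\[
Q(S)(v,v)=2(\lambda-\mu)+O(\lambda^2)>0,
\]
a contradiction.\\

\emph{Step 4: The limit.} We now have derivative estimates, noncollapsing, $\eps_0$-canonical neighborhoods at all earlier points of small scale, and $\Rm\geq0$ in all limits. These are the inputs of Perelman's standard blowup argument, which yields a complete ancient limit with bounded nonnegative curvature operator; see \cite[12.1]{Per}, \cite[Section 52]{KL_notes}, and \cite{CZ_pic,B_pic} in higher dimensions. We recall its three parts.

The curvature is bounded at bounded distance. Otherwise a limit would end in a horn of necks whose tangent cone is a nonflat cone occurring in a Ricci flow with $\Rm\geq0$, and Hamilton's strong maximum principle excludes this. The resulting complete limit slice has bounded curvature, since a complete nonnegatively curved manifold does not contain arbitrarily small necks. Finally, suppose the maximal backward interval $(t_\ast,0]$ of the limit is finite. The Harnack inequality gives $R\leq C/(t-t_\ast)$, so $d_t(y,\cdot)+C\sqrt{t-t_\ast}$ is a supersolution of the heat equation away from $y$ \cite[Lemma 8.3]{Per}. Comparing $R$ with a cutoff of this function gives $\inf_{B_t(y,C)}R(\cdot,t)\leq CR(y,0)$. By bounded curvature at bounded distance, $R$ is then bounded on $(t_\ast,0]$, and the limit extends past $t_\ast$, a contradiction.

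The limit is noncollapsed at all scales by Lemma \ref{lem_geom}. It is uniformly PIC because its curvature tensors are close to those of the models. So it is a $\kappa$-solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
Let $\M_i$ be as at the beginning of this subsection, and let $T\geq5$ be arbitrary. By Proposition \ref{prop_stab} it suffices to show that the family is uniform on $[0,T-1]$ after discarding finitely many members.

Choose $r_0<\frac1{10}$ such that all points of $\M$ with $\rho<10r_0$ and $\ft\leq T$ are $\frac{\eps_0}{10}$-canonical. Let $T_i$ be the supremum of the $t\leq T$ such that all points of $\M_i$ with $\rho<r_0$ and $\ft\leq t$ are $\eps_0$-canonical. Since $\mathcal G$ is dense, $\M_i$ coincides with the classical flow up to time $4$, so $T_i\geq4$. By Lemma \ref{lem_geom} and Proposition \ref{prop_improve}, for each $T'$ the flows with $T_i>T'$ form a uniform family on $[0,T']$. It therefore remains to show that $T_i=T$ for large $i$.

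Suppose that $T_i<T$ and $T_i\to T_\ast$ along a subsequence. In each fixed $\M_i$, the points with $\ft\leq T$ that are not $\eps_0$-canonical have $\rho$ bounded below. Take such a point with $\rho<r_0$ and time very close to $T_i$, and move slightly back along its worldline. This gives a point $x_i$ with $\ft(x_i)<T_i$ and $\rho(x_i)<2r_0$ that is not $\frac{\eps_0}2$-canonical. By Proposition \ref{prop_improve}, $\rho(x_i)\geq c>0$.

By Lemma \ref{lem_geom} we can therefore move back by a further time $\tau\in(0,1)$, independent of $i$, to points $y_i$ that have $c/2\leq\rho(y_i)<4r_0$ and are not $\frac{\eps_0}4$-canonical. Now apply Proposition \ref{prop_stab} on $[0,T_\ast-\tau/2]$, with $s$ small. For large $i$, the point $y_i$ is the image of a point of $\M$ with $\rho<10r_0$. That point is $\frac{\eps_0}{10}$-canonical, and on its canonical neighborhood $\phi_i$ is arbitrarily close to an isometry. So $y_i$ is $\frac{\eps_0}4$-canonical, a contradiction.
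\end{proof}

\end{document}
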